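\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Boundary regularity via the resolvent]{Boundary regularity of mixed local-nonlocal operators via the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $u\in C(\Rn)$ vanishes outside a bounded $C^{1,1}$ domain $\Omega$ and that the inequalities
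\[
\Delta u+aIu+C_0|Du|\geq -K,\qquad \Delta u+aIu-C_0|Du|\leq K
\]
hold in $\Omega$ in the viscosity sense, $I$ being a symmetric nonlocal operator of order at most $\alpha<2$. Biswas, Modasiya and Sen proved that $Du$ and $u/\dist(\cdot,\Omega^c)$ are H\"older continuous up to the boundary. We give a short proof, in which the only regularity theory used is the Schauder theorem for the Laplacian. It requires only an upper bound on the kernel, and it yields every H\"older exponent $\gamma\in(0,1)$ with $\gamma\leq 2-\alpha$.
\end{abstract}

\maketitle

\section{Introduction and results}

This note concerns the operator
\[
Lu=\Delta u+aIu,\qquad
Iu(x)=\frac12\int_{\Rn}\bigl(u(x+y)+u(x-y)-2u(x)\bigr)k(y)\D y,
\]
where $a\in[0,A_0]$ is a constant and $k$ is a nonnegative, even, measurable kernel. We make one assumption on $k$.

\begin{assumption}\label{A1}
There are $\alpha\in(0,2)$ and $\Lambda,\Lambda_1\geq0$ such that
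\[
k(y)\leq \frac{\Lambda}{|y|^{n+\alpha}}\quad\text{for }0<|y|<1,
\qquad\text{and}\qquad \int_{B_1^c}k(y)\D y\leq\Lambda_1 .
\]
\end{assumption}

This is the case $r=1$ of \cite[Assumption~1.1(a)]{BMS}, so all the kernels of that paper are covered. Part (b) of the assumption in \cite{BMS}, which compares the values of $k$ at nearby points, will not be needed.

Given a bounded $C^{1,1}$ domain $\Omega\subset\Rn$ and constants $C_0,K\geq0$, we study viscosity solutions $u\in C(\Rn)$ of
\begin{equation}\label{Eq}
\begin{aligned}
Lu+C_0|Du|&\geq -K &&\text{in }\Omega,\\
Lu-C_0|Du|&\leq K &&\text{in }\Omega,\\
u&=0 &&\text{in }\Omega^c .
\end{aligned}
\end{equation}
Note that $-u$ solves \eqref{Eq} whenever $u$ does. We use the differential inequalities only through the following property of $u$ and of $-u$.
\begin{itemize}
\item[(V)] If $\phi\in C^2_b(\Rn)$ and $u-\phi$ attains its maximum over $\Rn$ at a point $x\in\Omega$, then
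\[
L\phi(x)+C_0|D\phi(x)|\geq-K .
\]
\end{itemize}
In the usual definition (see \cite[Definition~2.1]{MS}) the test function is replaced by $u$ outside a ball around $x$. That definition implies (V), since for a test function touching $u$ from above the replacement can only decrease the nonlocal term at $x$.

Boundary regularity for \eqref{Eq} was established by Biswas, Modasiya and Sen \cite{BMS}. Their proof combines the interior estimates of \cite{MZ}, boundary barriers, a Harnack inequality and an oscillation decay argument in the manner of \cite{RS}. Modasiya and Sen \cite{MS} extended this scheme to fully nonlinear operators. For equations, as opposed to inequalities, several authors have treated the nonlocal term as a perturbation of the local one, and so shall we. Global $C^{1,\gamma}$ bounds for weak solutions have been derived from $W^{2,p}$ theory \cite{BDVV,SVWZ} (see also \cite{GM}) and from Campanato estimates \cite{AC}. Abatangelo, Affili and Cozzi \cite{AAC} found the optimal exponent for classical solutions, when the data are H\"older continuous and the kernel is comparable to $|y|^{-n-\alpha}$. They use a fixed point argument in weighted H\"older spaces.

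We reprove the three regularity theorems of \cite{BMS}, with the same numbering. In all three, Assumption~\ref{A1} is in force, $u\in C(\Rn)$ is a viscosity solution of \eqref{Eq}, and $\gamma$ is any number with
\begin{equation}\label{gamma}
0<\gamma<1,\qquad \gamma\leq 2-\alpha .
\end{equation}
The constant $C$ depends only on $n,\Omega,C_0,A_0,\alpha,\Lambda,\Lambda_1$ and $\gamma$. The first statement is the global Lipschitz bound.

\begin{theorem}\label{T1}
We have $\norm{u}_{C^{0,1}(\Rn)}\leq CK$.
\end{theorem}

The second compares $u$ with the distance function $\delta(x)=\dist(x,\Omega^c)$.

\begin{theorem}\label{T2}
The quotient $u/\delta$ extends continuously to $\bar\Omega$, and $\norm{u/\delta}_{C^{\gamma}(\bar\Omega)}\leq CK$.
\end{theorem}

The third concerns the gradient.

\begin{theorem}\label{T3}
We have $u\in C^{1,\gamma}(\bar\Omega)$ and $\norm{u}_{C^{1,\gamma}(\bar\Omega)}\leq CK$.
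\end{theorem}

In \cite{BMS} each of these theorems is used to prove the next. Here Theorem~\ref{T3} is proved directly, and the other two follow by calculus. There are two obstacles, and each is removed by a short lemma.

The first is that for $\alpha\geq1$ the function $Iu$ may blow up at $\partial\Omega$, where $u$ has a corner. We never estimate it pointwise. Instead we show that, for every bounded Lipschitz function $v$, the distribution $Iv$ is the divergence of a $C^\gamma$ vector field plus a bounded function (Lemma~\ref{L2}). Such right-hand sides are admissible in the classical Schauder theorem.

The second is that $u$ is merely continuous and solves no equation, so an a priori estimate cannot be applied to it. We apply the estimate to the solutions of the linear problems $Lv_\lambda=\lambda(v_\lambda-u)$. A single use of (V) bounds the right-hand side by $K+C_0\norm{Dv_\lambda}_\infty$, uniformly in $\lambda$ (Lemma~\ref{L3}), and this forces $v_\lambda\to u$ as $\lambda\to\infty$.

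Both devices have precedents. Writing a nonlocal interaction as a divergence by averaging along segments goes back to Irving, Kirkwood and Noll in mechanics; see \cite{LS}. The functions $v_\lambda$ are the resolvent approximations of Hille--Yosida theory, and Lemma~\ref{L3} is a form of the accretivity in the supremum norm exploited by Evans \cite{E}. Recently Jesus \cite{J} used the same penalization term, inside a nonlinear equation, to approximate solutions of two-sided Pucci inequalities. Our contribution is to combine the two devices into a proof of Theorems~\ref{T1}--\ref{T3}.

\begin{remark}
The exponents in \cite{BMS} are not explicit. For $\alpha\geq1$ the range \eqref{gamma} in Theorem~\ref{T3} cannot be enlarged, by the one-dimensional examples of \cite[Theorem~1.2]{AAC}. The proofs of Theorems~\ref{T1} and~\ref{T3} only require $\partial\Omega\in C^{1,\gamma}$. On the other hand, they use that $L$ is linear and translation invariant, as it is in \cite{BMS}, so they do not cover the more general operators of \cite{MS}. We do not revisit the application to overdetermined problems in \cite[Section~3]{BMS}.
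\end{remark}

Section~\ref{S2} contains the proofs. After a bound for $\sup|u|$, we put $I$ in divergence form in Section~\ref{S2.1}, prove Theorems~\ref{T3} and~\ref{T1} in Section~\ref{S2.2}, and deduce Theorem~\ref{T2} in Section~\ref{S2.3}.

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S2}

We write $\norm{\cdot}_\infty$, $\norm{\cdot}_{1}$ and $\norm{\cdot}_{1,\gamma}$ for the norms of $L^\infty(\Omega)$, $C^1(\bar\Omega)$ and $C^{1,\gamma}(\bar\Omega)$. Besides the Fredholm alternative, we quote two classical facts, valid in every bounded $C^{1,\gamma}$ domain.

\begin{itemize}
\item[(S)] \emph{Schauder's theorem} \cite[Theorems~8.16, 8.33 and 8.34]{GT}. For $F\in C^\gamma(\bar\Omega;\Rn)$ and $g\in L^\infty(\Omega)$, there is a unique $w=S(F,g)\in C^{1,\gamma}(\bar\Omega)$ such that $\Delta w=\dv F+g$ in $\mathcal D'(\Omega)$ and $w=0$ on $\partial\Omega$. Moreover,
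\[
\norm{w}_{1,\gamma}\leq C(n,\gamma,\Omega)\bigl(\norm{F}_{C^\gamma(\bar\Omega)}+\norm{g}_\infty\bigr).
\]
\item[(C)] \emph{Compactness and interpolation} \cite[Lemmas~6.35 and 6.36]{GT}. The embedding $C^{1,\gamma}(\bar\Omega)\subset C^1(\bar\Omega)$ is compact, and $\norm{w}_1\leq\varepsilon\norm{w}_{1,\gamma}+C(\varepsilon,\gamma,\Omega)\norm{w}_\infty$ for every $\varepsilon>0$.
\end{itemize}

Let $X$ be the Banach space of functions in $C^1(\bar\Omega)$ that vanish on $\partial\Omega$. We extend them by zero to $\Rn$. Every $v\in X$ satisfies
\begin{equation}\label{Lip}
|v(x)-v(y)|\leq\norm{Dv}_\infty|x-y|\qquad\text{for all }x,y\in\Rn .
\end{equation}
This is clear if the segment $[x,y]$ lies in $\Omega$. Otherwise, join $x$ to the first point and $y$ to the last point of the segment that lie in $\Omega^c$, and use that $v$ vanishes at these two points.

We start with the bound for $\sup|u|$.

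\begin{lemma}\label{L1}
If $u$ solves \eqref{Eq}, then $\norm{u}_\infty\leq CK$, where $C$ depends only on $C_0$ and $\diam\Omega$.
\end{lemma}

\begin{proof}
After a translation, $1\leq x_1\leq 1+\diam\Omega$ in $\Omega$. Put $\mu=1+C_0$ and $\chi(x)=1+\tanh(\mu x_1)$, so that $0<\chi<2$. For $t\geq0$ and $s\in\mathbb R$,
\[
\tanh(t+s)+\tanh(t-s)=\frac{\sinh 2t}{\cosh^2t+\sinh^2s}\leq2\tanh t .
\]
Hence $I\chi\leq0$ in $\Omega$. Since $2\tanh 1>1$, we also have $\Delta\chi=-2\mu\tanh(\mu x_1)|D\chi|\leq-\mu|D\chi|$ there. Thus
\[
L\chi+C_0|D\chi|\leq-|D\chi|\leq-c\quad\text{in }\Omega,\qquad\text{where }
c=\frac{\mu}{\cosh^{2}(\mu(1+\diam\Omega))}.
\]
Let $M>K/c$. If $u-M\chi$ were positive somewhere, it would attain its maximum over $\Rn$ in $\Omega$, and (V) would give $-Mc\geq-K$, which is false. Hence $u\leq2K/c$, and the same holds for $-u$.
\end{proof}

\subsection{The nonlocal term in divergence form}\label{S2.1}

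For a bounded Lipschitz function $v$ on $\Rn$, define
\begin{align*}
F_v(x)&=\frac12\int_{B_1}\int_0^1\bigl(v(x+ty)-v(x-ty)\bigr)\,y\,k(y)\D t\D y,\\
g_v(x)&=\frac12\int_{B_1^c}\bigl(v(x+y)+v(x-y)-2v(x)\bigr)k(y)\D y .
\end{align*}

\begin{lemma}\label{L2}
We have
\begin{equation}\label{Fg}
\norm{F_v}_{C^\gamma(\Rn)}+\norm{g_v}_{L^\infty(\Rn)}\leq C\norm{v}_{C^{0,1}(\Rn)} .
\end{equation}
Moreover, $I(\eta*v)=\dv(\eta*F_v)+\eta*g_v$ in $\Rn$ for every $\eta\in C_c^\infty(\Rn)$.
\end{lemma}

\begin{proof}
Clearly $|g_v|\leq2\Lambda_1\sup|v|$. Let $\ell$ be the Lipschitz constant of $v$. As a function of $x$, the difference $v(x+ty)-v(x-ty)$ is bounded by $2\ell|y|$ and has Lipschitz constant at most $2\ell$. In particular, $|F_v|\leq\ell\int_{B_1}|y|^2k(y)\D y\leq C\ell$. Since $\alpha\leq2-\gamma$, we have $|y|k(y)\leq\Lambda|y|^{\gamma-1-n}$ in $B_1$. So for $h=|x-x'|$,
\[
|F_v(x)-F_v(x')|\leq2\ell\Lambda\int_{\Rn}\min\{|y|,h\}\,|y|^{\gamma-1-n}\D y
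=\frac{2\ell\Lambda\,|\partial B_1|}{\gamma(1-\gamma)}\,h^\gamma .
\]
This proves \eqref{Fg}.

Now let $\phi=\eta*v\in C_b^\infty(\Rn)$. By Fubini's theorem, $\eta*F_v=F_\phi$ and $\eta*g_v=g_\phi$. We may differentiate $F_\phi$ under the integral sign, because $D^2\phi$ is bounded and $|y|^2k(y)$ is integrable on $B_1$. Since
\[
\int_0^1\bigl(D\phi(x+ty)-D\phi(x-ty)\bigr)\cdot y\D t=\phi(x+y)+\phi(x-y)-2\phi(x),
\]
we obtain $\dv F_\phi+g_\phi=I\phi$.
\end{proof}

Accordingly, for $v\in X$ and $f\in C(\Rn)$, we say that $Lv=f$ in $\Omega$ if
\[
\Delta v+a(\dv F_v+g_v)=f\quad\text{in }\mathcal D'(\Omega).
\]
Let $\eta_\varepsilon\geq0$ be a standard mollifier supported in $B_\varepsilon$. Testing this equation with $\eta_\varepsilon(x-\cdot)$ and using Lemma~\ref{L2}, we get the pointwise identity
\begin{equation}\label{moll}
L(\eta_\varepsilon*v)(x)=(\eta_\varepsilon*f)(x)\qquad\text{whenever }\delta(x)>\varepsilon .
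\end{equation}

\subsection{H\"older continuity of the gradient}\label{S2.2}

For $\lambda>0$ we consider the linear problem
\begin{equation}\label{res}
Lv=\lambda(v-u)\quad\text{in }\Omega,\qquad v\in X .
\end{equation}
The next lemma bounds its right-hand side independently of $\lambda$.

\begin{lemma}\label{L3}
If $u$ solves \eqref{Eq} and $v$ solves \eqref{res}, then
\begin{equation}\label{key}
\lambda\norm{u-v}_\infty\leq K+C_0\norm{Dv}_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $(u,v)$ may be replaced by $(-u,-v)$, it suffices to bound $m=\max_{\Rn}(u-v)$, and we may assume that $m>0$. The functions $\phi_\varepsilon=\eta_\varepsilon*v\in C_c^\infty(\Rn)$ converge uniformly to $v$, and $|D\phi_\varepsilon|\leq\norm{Dv}_\infty$ by \eqref{Lip}. Let $x_\varepsilon$ be a point where $u-\phi_\varepsilon$ attains its maximum over $\Rn$. Then $(u-v)(x_\varepsilon)\to m$ as $\varepsilon\to0$. So for small $\varepsilon$ the point $x_\varepsilon$ lies in the compact subset $\{u-v\geq m/2\}$ of $\Omega$, and $\delta(x_\varepsilon)>\varepsilon$. By (V) and \eqref{moll},
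\[
-K-C_0\norm{Dv}_\infty\leq L\phi_\varepsilon(x_\varepsilon)=-\lambda\bigl(\eta_\varepsilon*(u-v)\bigr)(x_\varepsilon).
\]
The right-hand side tends to $-\lambda m$, because $u-v$ is uniformly continuous.
\end{proof}

The same lemma provides the uniqueness needed to solve \eqref{res}.

\begin{lemma}\label{L4}
For every $\lambda>0$, problem \eqref{res} has a solution $v\in C^{1,\gamma}(\bar\Omega)$ satisfying
\begin{equation}\label{apriori}
\norm{v}_{1,\gamma}\leq C\bigl(\norm{v}_1+\lambda\norm{u-v}_\infty\bigr),
\end{equation}
with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
For $v\in X$ let $Tv=S(-aF_v,\lambda v-ag_v)$. By \eqref{Lip}, \eqref{Fg} and (S), the linear map $T$ is bounded from $X$ to $X\cap C^{1,\gamma}(\bar\Omega)$. By (C), it is a compact operator on $X$.

If $Tv=v$, then $Lv=\lambda v$ in $\Omega$. The zero function solves \eqref{Eq} with $K=C_0=0$, so Lemma~\ref{L3} gives $v=0$. By the Fredholm alternative, there is therefore $v\in X$ with $v-Tv=S(0,-\lambda u)$, that is,
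\[
v=S\bigl(-aF_v,\ \lambda(v-u)-ag_v\bigr).
\]
This function solves \eqref{res}, and \eqref{apriori} follows from (S), \eqref{Fg} and \eqref{Lip}.
\end{proof}

It remains to let $\lambda$ tend to infinity.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $v_\lambda$ be given by Lemma~\ref{L4}. No constant below depends on $\lambda$. Inserting \eqref{key} in \eqref{apriori} gives $\norm{v_\lambda}_{1,\gamma}\leq C(K+\norm{v_\lambda}_1)$. By the interpolation inequality in (C) and Lemma~\ref{L1},
\begin{equation}\label{final}
\norm{v_\lambda}_{1,\gamma}\leq C\bigl(K+\norm{v_\lambda}_\infty\bigr)\leq C_1\bigl(K+\norm{u-v_\lambda}_\infty\bigr).
\end{equation}
Substituting this back into \eqref{key}, we find
\[
(\lambda-C_0C_1)\norm{u-v_\lambda}_\infty\leq(1+C_0C_1)K .
\]
Hence $v_\lambda\to u$ uniformly as $\lambda\to\infty$, and \eqref{final} gives $\limsup_{\lambda\to\infty}\norm{v_\lambda}_{1,\gamma}\leq C_1K$. By (C) the convergence holds in $C^1(\bar\Omega)$. Therefore $u\in C^{1,\gamma}(\bar\Omega)$ and $\norm{u}_{1,\gamma}\leq C_1K$.
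\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Theorem~\ref{T3}, $u\in X$ and $\norm{u}_1\leq CK$. Now apply \eqref{Lip}.
\end{proof}

\subsection{H\"older continuity of \texorpdfstring{$u/\delta$}{u/delta}}\label{S2.3}

Here we use that $\partial\Omega$ is $C^{1,1}$. The inward unit normal $\nn$ is then Lipschitz on $\partial\Omega$, say with constant $M>0$.

\begin{proof}[Proof of Theorem~\ref{T2}]
For each $x\in\bar\Omega$ choose a nearest point $x^*\in\partial\Omega$, so that $x=x^*+\delta(x)\nn(x^*)$, and set
\[
q(x)=\int_0^1Du\bigl(tx+(1-t)x^*\bigr)\cdot\nn(x^*)\D t .
\]
Since $u(x^*)=0$, we have $q=u/\delta$ in $\Omega$. Also $|q|\leq\norm{Du}_\infty\leq CK$ on $\bar\Omega$.

Let $x,y\in\bar\Omega$ with $\delta(y)\leq\delta(x)$. Suppose first that $\delta(y)\leq1/(2M)$. The identity
\[
x^*-y^*=x-y-\bigl(\delta(x)-\delta(y)\bigr)\nn(x^*)-\delta(y)\bigl(\nn(x^*)-\nn(y^*)\bigr)
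\]
gives $|x^*-y^*|\leq2|x-y|+\frac12|x^*-y^*|$, that is, $|x^*-y^*|\leq4|x-y|$. Hence, by Theorem~\ref{T3},
\[
|q(x)-q(y)|\leq CK\bigl(|x-y|^\gamma+|x-y|\bigr).
\]
If instead $\delta(y)>1/(2M)$, then Theorem~\ref{T1} gives
\[
|q(x)-q(y)|\leq\frac{|u(x)-u(y)|+|q(y)|\,|\delta(x)-\delta(y)|}{\delta(x)}\leq CK|x-y| .
\]
Since $\Omega$ is bounded, the two cases together show that $\norm{q}_{C^\gamma(\bar\Omega)}\leq CK$.
\end{proof}

\begin{remark}
In \cite{BMS} the distance is modified away from $\partial\Omega$ to a smoother positive function $\tilde\delta$. The ratio $\delta/\tilde\delta$ equals $1$ near $\partial\Omega$ and is Lipschitz on $\bar\Omega$, so Theorem~\ref{T2} holds for $u/\tilde\delta$ as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMS} A.~Biswas, M.~Modasiya and A.~Sen, \emph{Boundary regularity of mixed local-nonlocal operators and its application}, Ann. Mat. Pura Appl. \textbf{202} (2023); arXiv:2204.07389.

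\bibitem{MS} M.~Modasiya and A.~Sen, \emph{Fine boundary regularity for fully nonlinear mixed local-nonlocal problems}, arXiv:2301.02397.

\bibitem{MZ} C.~Mou and Y.~P.~Zhang, \emph{Regularity theory for second order integro-PDEs}, Potential Anal. \textbf{54} (2021).

\bibitem{RS} X.~Ros-Oton and J.~Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. \textbf{101} (2014), 275--302.

\bibitem{BDVV} S.~Biagi, S.~Dipierro, E.~Valdinoci and E.~Vecchi, \emph{A Faber--Krahn inequality for mixed local and nonlocal operators}, J. Anal. Math. \textbf{150} (2023).

\bibitem{SVWZ} X.~Su, E.~Valdinoci, Y.~Wei and J.~Zhang, \emph{On some regularity properties of mixed local and nonlocal elliptic equations}, arXiv:2411.09930.

\bibitem{GM} M.~G.~Garroni and J.~L.~Menaldi, \emph{Second Order Elliptic Integro-Differential Problems}, Chapman \& Hall/CRC, 2002.

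\bibitem{AC} C.~A.~Antonini and M.~Cozzi, \emph{Global gradient regularity and a Hopf lemma for quasilinear operators of mixed local-nonlocal type}, arXiv:2308.06075.

\bibitem{AAC} N.~Abatangelo, E.~Affili and M.~Cozzi, \emph{Optimal boundary regularity for mixed local and nonlocal equations}, arXiv:2507.13711.

\bibitem{LS} R.~B.~Lehoucq and S.~A.~Silling, \emph{Force flux and the peridynamic stress tensor}, J. Mech. Phys. Solids \textbf{56} (2008), 1566--1577.

\bibitem{E} L.~C.~Evans, \emph{On solving certain nonlinear partial differential equations by accretive operator methods}, Israel J. Math. \textbf{36} (1980), 225--247.

\bibitem{J} D.~Jesus, \emph{Splitting of viscosity solutions}, arXiv:2611.04882.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\end{thebibliography}

\end{document}
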